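\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\bu}{\mathbf u}
\newcommand{\e}{\mathrm e}
\allowdisplaybreaks

\begin{document}
\title{Primes or products of two primes between all squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every $n\ge1$ there is an integer with at most 2 prime factors, counting multiplicity, between $n^2$ and $(n+1)^2$. For all $n$, this was previously known with cubes in place of squares, or with 3 prime factors in place of 2. The proof combines a sharp explicit linear sieve for intervals, the weights of Greaves, and an explicit mean square estimate for sieve remainders.
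\end{abstract}
\maketitle

\section{Introduction}

\subsection{Overview}
Legendre's conjecture predicts a prime in every interval $(n^2,(n+1)^2)$. It is not known to follow even from the Riemann hypothesis, and so one asks instead for integers $a$ for which $\Omega(a)$, the number of prime factors counted with multiplicity, is small. For large $n$ the strongest result short of the conjecture was obtained by Chen \cite{Chen} in 1975.

\begin{theorem}[Chen]\label{chen}
If $n$ is large enough, then $\Omega(a)\le2$ for some $a\in(n^2,(n+1)^2)$.
\end{theorem}

Shorter intervals have since been treated (see e.g.\ \cite{IL,Wu}), again for unspecified large $n$. Results for \emph{all} $n$ are recent. Dudek and Johnston \cite{DJ} obtained $\Omega(a)\le4$ between squares. Johnston, Sorenson, Thomas and Webster \cite[Theorem 1.4]{JSTW} obtained $\Omega(a)\le2$ between cubes. Campbell \cite{Campbell} adapted their argument to reach $\Omega(a)\le3$ between squares, and pointed out that $\Omega(a)\le 2$ lies beyond that framework. Our main result contains all three of these theorems.

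\begin{theorem}\label{main}
For every real $n\ge1$ there is an integer $a\in(n^2,(n+1)^2)$ with $\Omega(a)\le2$. If $n\ge7\cdot10^{13}$, there are at least $0.008\,n/\log n$ such integers.
\end{theorem}

Since $(n+1)^{\alpha/2}\ge n^{\alpha/2}+1$ for $\alpha\ge2$, higher powers follow at once.

\begin{corollary}
For all real $\alpha\ge2$ and $n\ge1$ there is an integer $a\in(n^\alpha,(n+1)^\alpha)$ with $\Omega(a)\le2$.
\end{corollary}

The proof has three ingredients. The first is a form of the Rosser--Iwaniec linear sieve \cite{Iwaniec} for an interval of length $2X$ with a triangular weight. It has level essentially $e^3X$ and a negligible error term. The second is the weighted sieve of Greaves \cite{Greaves} (see also \cite{HR}), which replaces the weights of Richert used in \cite{JSTW,Campbell}. We attach random real numbers to the primes in such a way that its main term is exactly an integral, and evaluate the integral through Selberg's parity example. These two ingredients suffice up to about $n=10^{29}$. For larger $n$ we follow Chen's idea of raising the level of the upper bound sieve by exponential sums, on average over a large prime factor. No new machine computation is needed.

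We stress that we do not produce primes. The bound $\Omega(a)\le2$ cannot be lowered without proving Legendre's conjecture, and the parity obstruction rules this out for our method. For the same reason we do not settle the conjecture, discussed in \cite{JSTW}, that there is a prime between all consecutive cubes.

\subsection{Outline of paper}
Section \ref{small} deals with small $n$. Section \ref{prelim} develops the three ingredients in turn, and Section \ref{final} combines them to prove Theorem \ref{main}.

\section{Computational input for Theorem \ref{main}}\label{small}

Sorenson and Webster \cite{SW} verified that each of $[k^2,k(k+1)]$ and $[k(k+1),(k+1)^2]$ contains a prime for all integers $1\le k\le7.05\cdot10^{13}$. Let $1\le n\le7\cdot10^{13}$ and $k=\lfloor n\rfloor$. If $n^2<k(k+1)$, a prime in $[k(k+1),(k+1)^2]$ lies in $(n^2,(n+1)^2)$. Otherwise $(n+1)^2>(k+1)(k+2)-1$, and a prime in $[(k+1)^2,(k+1)(k+2)]$ will do. We may therefore assume that $n\ge7\cdot10^{13}$.

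\section{Sieve-theoretic preliminaries}\label{prelim}

Throughout, $p$ and $z$ are primes, $p'$ is the prime following $p$, $t_+=\max(t,0)$, $\e(t)=e^{2\pi it}$ and $\varepsilon=5\cdot10^{-5}$. A \emph{tent} of centre $\xi$ and half-width $X$ is the sequence $\B(l)=(1-|l-\xi|/X)_+$, $l\in\mathbb Z$. We put $\B_d(l)=\B(dl)$, which is a tent of half-width $X/d$, and
\[
P(z)=\prod_{p<z}p,\qquad S(\B,z)=\sum_{(l,P(z))=1}\B(l).
\]

\subsection{An explicit linear sieve}
In place of $\log p$ we work with
\[
b_p=e^{-\gamma}\prod_{q<p}\Big(1-\frac1q\Big)^{-1},\qquad I_p=[b_p,b_{p'}),
\]
the product being over primes. Thus $b_p/b_{p'}=1-1/p$. For $p=7,11,\dots,37$ the values of $b_p$, to four decimals, are
\[
2.1055,\ 2.4564,\ 2.7020,\ 2.9272,\ 3.1101,\ 3.2829,\ 3.4322,\ 3.5547,\ 3.6732.
\]

\begin{lemma}\label{mertens}
Let $b_p\le u\le b_{p'}$. If $p\le10^8$ then $\log p\le u\le\log p+2/\sqrt p$. If $p>10^8$ then $|u-\log p|\le0.201/\log^2p$. In particular $\log p\le(1+\varepsilon)b_p$ for every $p$.
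\end{lemma}
\begin{proof}
Let $V(t)=\prod_{q\le t}(1-1/q)$. By \cite[Theorem 23]{RS}, $\log t<e^{-\gamma}/V(t)<\log t+2/\sqrt t$ for $t\le10^8$. By \cite[Theorem 5.9]{Dusart}, $|e^\gamma V(t)\log t-1|\le0.2/\log^3t$ for $t\ge2278382$. Take $t=p$ and $t\to p^-$.
\end{proof}

Let $F,f$ be the functions of the linear sieve, so $F(s)=2e^\gamma/s$ and $f(s)=0$ for $s\le2$, and
\begin{equation}\label{dde}
(sF(s))'=f(s-1),\qquad(sf(s))'=F(s-1)\qquad(s>2).
\end{equation}
As is well known, $F$ decreases to $1$ and $f$ increases to $1$. Set
\[
\Phi^+(y,b)=e^{-\gamma}F(y/b)/b,\qquad\Phi^-(y,b)=e^{-\gamma}f(y/b)/b.
\]
Then $\Phi^+\ge2/y$, with equality for $y\le3b$. Also $\Phi^-=0$ for $y\le2b$, and $\Phi^-=\frac2y\log(y/b-1)$ for $2b\le y\le4b$. Note that $e^{-\gamma}/b_7=4/15$. The standard values of $F$ and $f$, found by integrating \eqref{dde}, give the following bounds for the decreasing function $g=\min(F-1,1-f)$:
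\[
\begin{array}{c|ccccccc}
s&2.5&3&3.5&4&4.5&5&6\\\hline
g(s)>&0.42&0.17&0.06&0.02&0.006&0.0017&0.0001
\end{array}
\]
Working between consecutive entries by monotonicity, we obtain
\begin{align}
\tfrac4{15}g(y/b_7)&\ge6.82e^{6-2y}&&(5.7\le y\le6b_7),\label{g1}\\
\tfrac4{15}g(y/b_7)&\ge5.6e^{-y}&&(b_7\le y\le5b_7).\label{g2}
\end{align}
For \eqref{g2} with $y\le2b_7$ we used that $e^y(2/y-4/15)$ increases on $[b_7,2b_7]$ from the value $5.61\ldots$. For a tent $\B$ of half-width $X$ define
\[
\Delta^\pm(\B,y,z)=\pm\big(S(\B,z)-X\Phi^\pm(y,b_z)\big).
\]
We call $y$ the level. Clearly $\Delta^-(\B,y,z)\le0$ if $y\le2b_z$.

\begin{lemma}\label{rec}
For $z\ge7$ we have
\begin{align*}
\Delta^+(\B,y,z)&\le\Delta^+(\B,y,7)+\sum_{7\le p<z,\ 3b_p<y}\Delta^-(\B_p,y-b_p,p)&&(y>0),\\
\Delta^-(\B,y,z)&\le\Delta^-(\B,y,7)+\sum_{7\le p<z}\Delta^+(\B_p,y-b_p,p)&&(y\ge2b_z).
\end{align*}
\end{lemma}
\begin{proof}
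We have $\int_{I_p}b^{-2}db=1/(pb_p)$. So by \eqref{dde} and the monotonicity of $f$,
\[
\Phi^+(y,b_p)-\Phi^+(y,b_{p'})=e^{-\gamma}\int_{I_p}f\Big(\frac yb-1\Big)\frac{db}{b^2}\le\frac1p\Phi^-(y-b_p,b_p).
\]
In the same way $\Phi^-(y,b_p)-\Phi^-(y,b_{p'})\ge\frac1p\Phi^+(y-b_p,b_p)$ when $y\ge2b_{p'}$. Combine these with $S(\B,p')=S(\B,p)-S(\B_p,p)$ and sum over $p$. The terms omitted from the first sum are non-positive.
\end{proof}

\begin{lemma}\label{tent}
Let $\B$ be a tent of half-width $X$ and put $r(\B)=S(\B,7)-\frac4{15}X$.
\begin{enumerate}
\item $|r(\B)|\le6.82/X$ and $S(\B,7)\le X/3+4/(3X)$.
\item $S(\B,7)\le\max(1,2-2/X)$ if $X\le3$, and $S(\B,7)\le\max(1,X/2)$ always.
\item $S(\B,z)\ge2-j/X$, where $j=6,10,14$ for $z=7,11,13$ respectively.
\end{enumerate}
\end{lemma}
\begin{proof}
For $Q\in\{6,30\}$ let $V=\varphi(Q)/Q$, and let $B$ be the even $Q$-periodic function equal to $\sum_{0<l\le t,\,(l,Q)=1}(t-l)-Vt^2/2$ on $[0,Q/2]$. Integrating by parts twice,
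\[
\sum_{(l,Q)=1}\B(l)=VX+\frac{B(\xi+X)-2B(\xi)+B(\xi-X)}X.
\]
The extreme values of $B$ are $B(15/4)=7/8$ and $B(13)=-38/15$ for $Q=30$, and $B(3)=1/2$ and $B(1)=-1/6$ for $Q=6$. This gives (1). If $X\le3$, at most two integers coprime to $6$ lie in the support, and they differ by at least $2$. With (1), this gives (2). Finally, consecutive integers coprime to $30$, $210$, $2310$ differ by at most $6$, $10$, $14$. The two on either side of $\xi$ give (3).
\end{proof}

\begin{lemma}\label{base}
Let $\B$ be a tent of half-width $X\ge e^{y-3}$.
\begin{enumerate}
\item If $3.6\le y\le6b_7$ then $\Delta^+(\B,y,7)\le0$.
\item If $5.7\le y\le6b_7$ then $\Delta^-(\B,y,7)\le0$.
\item If $y\le7.2$ then $\Delta^-(\B,y,z)\le0$ for every $z\ge7$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (2), and part (1) for $y\ge5.7$, follow from \eqref{g1} and Lemma \ref{tent}(1). For the rest of (1) it suffices that $S(\B,7)/X\le2/y$. Lemma \ref{tent} bounds $S(\B,7)/X$ by $\max(e^{3-y},\frac12)$, by $\frac{13}{27}$ and by $\frac13+\frac43e^{6-2y}$ in the ranges $[3.6,4]$, $[4,4.15]$ and $[4.15,5.7]$ respectively. Each bound suffices. In the last case, multiply by $y$ and use convexity.

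For (3) we may assume $y>2b_z$.

\emph{Case 1: $5.85\le y\le7.2$.} From $\log(s-1)\le\log2+(s-3)/2$ we get
\[
y\Phi^-(y,b_7)\le y/b_7-1.6137\le y\big(\tfrac4{15}-0.7e^{3-y}-6.82e^{6-2y}\big).
\]
The second inequality holds at both ends of the range, and its right side is concave. Hence $\Delta^-(\B,y,7)\le-0.7$. Now apply Lemma \ref{rec}. The term for $p$ has level $t=y-b_p$, where
\[
\max(5.85,2b_{p'})-b_p\le t<3b_7,\qquad X/p\ge e^{t-3}.
\]
If $t\ge3.6$ this term is non-positive, by (1) and $S(\B_p,p)\le S(\B_p,7)$. Otherwise it is at most $(1-2e^{t-3}/t)_+$, by Lemma \ref{tent}(2). The latter case requires $p=11,13,17,19,23$, for which $t\ge3.39,\,3.15,\,3.29,\,3.45,\,3.58$. These terms total at most $0.13+0.27+0.19+0.10+0.01=0.7$.

\emph{Case 2: $y<5.85$.} Since $\Phi^-$ increases with $y$, Case 1 lets us assume $y=\log X+3<5.85$. Then $z\le13$ and $e^{2b_z-3}<X<17.3$. From $\log(s-1)\le\frac23s-1.261$,
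\[
X\Phi^-(y,b_z)\le\psi(X):=X\Big(\frac4{3b_z}-\frac{2.522}{\log X+3}\Big),
\]
and $\psi$ is convex. The table gives concave lower bounds for $S(\B,z)$ from Lemma \ref{tent}. Each exceeds $\psi$ at both ends of its range, hence throughout it.
\[
\begin{array}{c|c|c|c|c}
z&X&\text{lower bound}&\text{its end values}\ge&\psi\le\\\hline
7&[3.35,8]&2-6/X&0.20,\ 1.25&0.12,\ 1.10\\
7&[8,17.3]&\frac4{15}X-6.82/X&1.28,\ 4.21&1.10,\ 3.50\\
11&[6.77,12]&2-10/X&0.52,\ 1.16&0.20,\ 1.00\\
11&[12,17.3]&\frac4{15}X-6.82/X-\max(1,X/14)&1.63,\ 2.98&1.00,\ 1.94\\
13&[11.06,17.3]&2-14/X&0.73,\ 1.19&0.30,\ 1.08
\end{array}
\]
This completes the proof.
\end{proof}

\begin{proposition}\label{linear}
Let $\B$ be a tent of half-width $X$, and let $z\ge7$, $\sigma\ge0$ and $y\ge3.6$ satisfy $(1+\varepsilon)y+\sigma\le\log X+3$. Then
\[
\Delta^\pm(\B,y,z)\le3\cdot10^{-8}e^{-2\sigma}X.
\]
\end{proposition}
\begin{proof}
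Apply Lemma \ref{rec} repeatedly. Each term that arises involves a tent $\B_d$ and the level $y_d=y-\sum_{p\mid d}b_p$, and $\log(X/d)+3\ge y_d+\sigma$ by Lemma \ref{mertens}. We discard a term $\Delta^-(\B_d,y_d,p)$ whenever $y_d\le\max(7.2,2b_p)$, since it is then non-positive. Consequently every term $\Delta^+$ has level at least $3.6$.

We are left with terms $\Delta^\pm(\B_d,y_d,7)$, at most one for each $d$. Those with $y_d\le6b_7$ are non-positive by Lemma \ref{base}. The others have $d\le X/X_1$, where $X_1=e^{6b_7+\sigma-3}$, and each is at most $6.82d/X$. Their sum is at most $6.82X/X_1^2$.
\end{proof}

At a higher level we must keep the remainders. Here and below we use that
\begin{equation}\label{thirty}
\#\{1<d\le t:(d,30)=1\}\le4t/15.
\end{equation}

\begin{lemma}\label{weights}
Let $20\le\kappa\le3b_z$ and $\kappa'=(1+\varepsilon)\kappa$. There are sets $\E_0\subseteq\E$ of square-free integers $d\le e^{\kappa'-2.1}$ coprime to $30$, with $|\E\setminus\E_0|\le7.2\cdot10^{-6}e^{\kappa'}$, such that every tent $\B$, of any half-width $X$, satisfies
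\[
S(\B,z)\le\frac{2X}\kappa+\sum_{d\in\E}\mu(d)r(\B_d)-5.6Xe^{-\kappa'}|\E_0|.
\]
\end{lemma}
\begin{proof}
Expand $\Delta^+(\B,\kappa,z)$ completely by Lemma \ref{rec}. We obtain a sum of terms $\Delta^\pm(\B_d,y_d,7)$ with sign $\mu(d)$, over a set $\E$ that does not depend on $\B$. Here $y_d\ge b_7$ and $d\le e^{\kappa'-y_d}$. Each term is at most $\mu(d)r(\B_d)-\frac{4X}{15d}g(y_d/b_7)$. Take $\E_0=\{d\in\E:y_d\le5b_7\}$, and apply \eqref{g2} and \eqref{thirty}.
\end{proof}

\subsection{Greaves' weighted sieve}
Let $n\ge7\cdot10^{13}$ and $x=n^2+n$. Let $\A$ be the tent of centre $x$ and half-width $n$, which is supported in $(n^2,(n+1)^2)$. Let $r_2$ be the number of $a$ in this interval with $\Omega(a)\le2$. Set
\[
L=\frac{\log n+3}{1+2\varepsilon}>34.8,\qquad U=L-3.6,\qquad v=1.202+7e^{-L/16}+4\varepsilon L.
\]
Let $z$ be the least prime with $\beta:=b_z\ge L/8$. By Lemma \ref{mertens}, the prime $z_0$ preceding $z$ satisfies
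\begin{equation}\label{zsize}
z_0\ge\max(61,e^{L/8-0.26}).
\end{equation}
Note that $\beta>3.6$ and $1.2<v<\beta$.

For a finite set $\bu=\{u_1>\dots>u_r\}\subset[\beta,U)$ write $|\bu|=u_1+\dots+u_r$ and
\[
W(\bu)=U-v-\sum_{i}(u_i-v)=L-|\bu|-3.6+(r-1)v.
\]
Let $\D$ consist of the sets $\bu$, including $\emptyset$, that satisfy Rosser's conditions
\[
u_1+\dots+u_{j-1}+3u_j\le L\qquad\text{for all even }j\le r.
\]
If $\bu\in\D$ and $r\ne1$, then $L-|\bu|\ge\beta$. Thus $L-|\bu|\ge3.6$ and $0\le W(\bu)\le L$ on all of $\D$. For a finite set $\Pi\subset[\beta,U)$, Greaves' weight is
\[
\Sigma(\Pi)=\sum_{\bu\subseteq\Pi,\ \bu\in\D}(-1)^rW(\bu).
\]
Call $\bu$ a \emph{boundary set} if $\bu\notin\D$ but $\bu\setminus\{u_r\}\in\D$. Then $r$ is even and $|\bu|+2u_r>L$. If $r\ge4$, the condition with $j=r-2$ also gives $|\bu|<L$, and so $W(\bu)\ge0$.

Suppose that $\#\Pi\ge2$. Since $W$ is affine, $(-1)^rW(\bu)$ sums to zero over all subsets of $\Pi$. Grouping the subsets outside $\D$ by their shortest initial segment outside $\D$, we find
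\begin{equation}\label{boundary}
\Sigma(\Pi)=-\sum_{\substack{\bu\subseteq\Pi\\ \text{boundary set}}}
\begin{cases}
W(\bu)&\text{if no element of $\Pi$ is below $u_r$},\\
t-v&\text{if $t$ is the only element of $\Pi$ below $u_r$},\\
0&\text{otherwise.}
\end{cases}
\end{equation}

\begin{lemma}\label{comb}
We have $\Sigma(\Pi)\le\big(U-v-\sum_{u\in\Pi}(U-u)\big)_+$.
\end{lemma}
\begin{proof}
There is equality if $\#\Pi\le1$. Otherwise let $t_1<t_2<\cdots$ be the elements of $\Pi$. Dropping the terms with $r\ge4$ from \eqref{boundary},
\[
\Sigma(\Pi)\le-\sum_{j\ge2,\ t_j+3t_1>L}W(\{t_j,t_1\})-\sum_{j\ge3,\ t_j+3t_2>L}(t_1-v).
\]
An index $j\ge3$ in the first sum also occurs in the second, and contributes $t_j-U<0$ in total. So $\Sigma(\Pi)\le0$ unless $j=2$ occurs. In that case every $j$ occurs, and the right side equals $U-v-\sum_j(U-t_j)$.
\end{proof}

Give $\D$ the measure $d\nu=\prod_idu_i/u_i$, with unit mass at $\emptyset$. Its total mass is at most $U/\beta\le8$. Let $d(\bu)$ be the product of the distinct primes $p$ for which $I_p$ meets $\bu$, and put
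\[
T(\bu)=\frac{d(\bu)}nS(\A_{d(\bu)},z).
\]

\begin{lemma}\label{transfer}
We have
\[
\frac{r_2\log n}n\ge\int_\D(-1)^rW(\bu)T(\bu)\,d\nu-2.75e^{-L/8}.
\]
\end{lemma}
\begin{proof}
A Poisson process of intensity $du/u$ on $I_p$ is non-empty with probability $1-b_p/b_{p'}=1/p$. Let $\Pi_p$ be this process conditioned to be non-empty, independently for each $p$. For $j\ge1$, the $j$-element subsets of $\Pi_p$ then have intensity $p\prod du_i/u_i$. For $a$ coprime to $P(z)$ put $\Pi_a=[\beta,U)\cap\bigcup_{p\mid a}\Pi_p$. A subset $\bu$ of $\Pi_a$ has intensity $d(\bu)\,d\nu$ if $d(\bu)\mid a$, and cannot occur otherwise. Hence
\[
\sum_{(a,P(z))=1}\A(a)\,\mathbb E\,\Sigma(\Pi_a)=n\int_\D(-1)^rW(\bu)T(\bu)\,d\nu.
\]
By Lemma \ref{comb}, every summand is at most $U\le\log n$.

Suppose that $a$ has three distinct prime factors, and choose points $u_1,u_2,u_3$ from the three sets $\Pi_p$. By Lemma \ref{mertens} and \eqref{zsize},
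\[
u_1+u_2+u_3\le\log a+\frac6{\sqrt z}+0.0018\le2\log n+7e^{-L/16}+0.002=2U+v.
\]
So $\Sigma(\Pi_a)\le0$ by Lemma \ref{comb}, whether or not all the $u_i$ are below $U$.

Any other $a$ with $\Omega(a)\ge3$ is divisible by $p^2$ for some $p\ge z$. Lemma \ref{comb} then gives $\Sigma(\Pi_a)\le u-v\le\log p$, where $u\in\Pi_p$. As $\sum_{p\le t}\log p<1.02t$ by \cite[Theorem 9]{RS}, the primes $p\le n^{2/3}$ contribute at most
\[
\sum_{z\le p\le n^{2/3}}\Big(\frac n{p^2}+1\Big)\log p\le\frac{2.04n}z+1.02n^{2/3}.
\]
If $p>n^{2/3}$, then $a=kp^2$ with $k\le1.01n^{2/3}$, and each $k$ allows at most one $p$. The total contribution is at most $2.04n/z+1.1n^{2/3}\log n\le2.75ne^{-L/8}$.
\end{proof}

Let $T_0(\bu)=\Phi^\mp(L-|\bu|,\beta)$, with $\Phi^-$ for even $r$ and $\Phi^+$ for odd $r$. Since $\log d(\bu)\le(1+\varepsilon)|\bu|$, Proposition \ref{linear} applies to $\A_{d(\bu)}$ with $y=L-|\bu|$ and $\sigma=\varepsilon L$. It gives
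\begin{equation}\label{TT}
(-1)^rT(\bu)\ge(-1)^rT_0(\bu)-3\cdot10^{-8}e^{-2\varepsilon L}\qquad(\bu\in\D).
\end{equation}
To state the main term, put $\eta=3.6/L$ and
\[
D(\eta,t)=\int_\eta^t\frac{s-\eta}{s(1-s)}\,ds=\eta\log\frac\eta t+(1-\eta)\log\frac{1-\eta}{1-t}.
\]

\begin{lemma}\label{mainterm}
We have
\[
\frac12\int_\D(-1)^rW(\bu)T_0(\bu)\,d\nu\ge\frac{3.6-v}L\log7-D\Big(\eta,\frac18\Big)-0.0234-0.19e^{-L/8}.
\]
\end{lemma}
\begin{proof}
Give the partitions of $y$ into $k$ real parts $u_1>\dots>u_k\ge\beta$ the measure $du_1\cdots du_{k-1}/(u_1\cdots u_k)$, and let $\omega_k(y)$ be their total mass. For $y\ge\beta$ we have $y\omega_1(y)=1$ and $y\omega_k(y)=\int_0^{y-\beta}\omega_{k-1}$. Comparing with \eqref{dde},
\[
\Phi^+(y,\beta)=2\sum_{k\text{ odd}}\omega_k(y),\qquad\Phi^-(y,\beta)=2\sum_{k\ge2\text{ even}}\omega_k(y)\qquad(y\ge\beta).
\]
Let $t_0=\beta/L$. The sets $\bu\in\D$ with $L-|\bu|<\beta$ are singletons, and they contribute $-D(\eta,t_0)$ to the left side of the lemma. By the last display, the remaining sets contribute the integral of $\Sigma(\Pi)$ over the partitions $\Pi$ of $L$ into an even number of parts. As $t_0\ge1/8$, only $2$, $4$ or $6$ parts matter.

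\emph{Two parts.} Here $\Sigma(\Pi)=3.6-v$, and the mass is $L^{-1}\log(1/t_0-1)$. The function $\frac{3.6-v}L\log(1/t-1)-D(\eta,t)$ has derivative at least $-1/(1-t)$. Also $t_0-\frac18\le1/(8(z_0-1))$. So by \eqref{zsize}, replacing $t_0$ by $\frac18$ in these two terms costs at most $0.19e^{-L/8}$.

Now let $\#\Pi\ge4$, and let $\bu\subseteq\Pi$ be a boundary set. Then $\bu\ne\Pi$, so $\Pi\setminus\bu$ has at least two elements, and their sum is less than $2u_r$. The term for $\bu$ in \eqref{boundary} therefore vanishes unless $\Pi\setminus\bu=\{t,u_0\}$ with $t<u_r<u_0<2u_r-t$. In that case it is at least $-t$. By scaling we may take $L=1$.

\emph{Four parts.} The loss is at most the integral of $(u_2u_0u_1)^{-1}\,dt\,du_2\,du_0$ over
\[
t\ge\tfrac18,\qquad u_2<u_0<2u_2-t,\qquad u_1:=1-t-u_2-u_0>u_2.
\]
This is a tetrahedron of volume $1/2304$. Its vertices $P_1,\dots,P_4$ have
\[
(u_2,u_0,u_1)=(\tfrac14,\tfrac14,\tfrac14),\quad(\tfrac18,\tfrac18,\tfrac58),\quad(\tfrac14,\tfrac38,\tfrac14),\quad(\tfrac7{24},\tfrac7{24},\tfrac7{24}).
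\]
The integrand is convex. It is at most $64$, $102.4$, $42.7$, $40.4$ at the vertices, and at most $65.1$, $51.2$, $50.4$, $48.8$, $50.3$, $41$ at the midpoints $P_{12},P_{13},P_{14},P_{23},P_{24},P_{34}$ of the edges. Cut the tetrahedron at these midpoints into eight of equal volume, using the diagonal $P_{14}P_{23}$, and bound the mean on each by the mean of its vertex values. The overall mean is at most
\[
(249.5+4\cdot306.8+2\cdot99.2)/32<52.36,
\]
so the loss is at most $0.02273$.

\emph{Six parts.} There are at most four choices of $u_0$, and $t\le\frac16$. The product of the parts is at least $3/8^6$. The loss is thus at most
\[
\frac46\cdot\frac{4^{-5}}{6!\,5!}\cdot\frac{8^6}3<0.00066.\qedhere
\]
\end{proof}

\subsection{An upper bound for the sum over $S(\A_p,z)$}
We next improve \eqref{TT}, on average, for large singletons $\bu$. We use the Kuzmin--Landau inequality (see \cite{Landau}): if $\phi'$ is monotone on an interval and stays at distance at least $\vartheta$ from the integers, then $|\sum\e(\phi(m))|\le\cot(\pi\vartheta/2)\le2/(\pi\vartheta)$, the sum being over that interval.

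This gives the following form of van der Corput's test. Suppose that $\phi''\ge\lambda>0$ on an interval of length at least $5$, over which $\phi'$ increases by $\Lambda$. Then
\begin{equation}\label{vdc}
\Big|\sum\e(\phi(m))\Big|\le2.71(\Lambda+2)\lambda^{-1/2}.
\end{equation}
Indeed, if $\lambda>1/5$ this is trivial, as there are at most $1.2\Lambda/\lambda$ terms. Otherwise take $\vartheta=\sqrt{\lambda/\pi}$. The range of $\phi'$ meets at most $\Lambda+2$ intervals $[j-\vartheta,j+1-\vartheta)$, and each contributes at most $2\vartheta/\lambda+1+2/(\pi\vartheta)\le2.71\lambda^{-1/2}$.

\begin{lemma}\label{meansq}
Let $e^{13.4}\le X\le N\le X^{1/2}n^{1/4}$ and $0.004\le\delta\le0.00401$. Put $M=n/X$ and $M'=Me^{\delta+0.00022}$. Let $\B^m$ be the tent of centre $x/m$ and half-width $X$, let $\E$ be a set of square-free integers $d\le N$ coprime to $30$, and put $E(m)=\sum_{d\in\E}\mu(d)r(\B^m_d)$. Then
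\[
\sum_{M\le m\le M'}\frac{E(m)^2}{m-1}\le\delta\left(\frac X{556}\Big(\log\frac NX+5.6\Big)^3+\frac{48X|\E|^2}{\sqrt n}\right).
\]
\end{lemma}
\begin{proof}
Note that $M\ge\sqrt n$. Let $K(\xi)=(\sin\pi\xi/\pi\xi)^2$, and let $c(k)$ be the Ramanujan sum modulo $30$. By Poisson summation,
\[
E(m)=\sum_{\alpha\ne0}a_\alpha\e\Big(\frac{\alpha x}m\Big),\qquad a_\alpha=XK(\alpha X)\sum_{\substack{d\in\E,\ k\in\mathbb Z\\k/(30d)=\alpha}}\frac{\mu(d)c(k)}{30d}.
\]
Poisson summation also gives
\begin{equation}\label{fejer}
\rho\sum_{k\ne0}K(k\rho)=\frac{\{\rho\}(1-\{\rho\})}\rho\le\min\Big(1,\frac1{4\rho}\Big)\qquad(\rho>0).
\end{equation}
We have $|c(k)|=\sum_{j\mid(k,30)}\prod_{p\mid j}(p-2)$ and $c(k)^2=\sum_{j\mid(k,30)}\prod_{p\mid j}p(p-2)$. Also $|\xi|^{1/2}K(\xi)\le\pi^{-1/2}\min(1,|\pi\xi|^{-3/2})$, a function which decreases in $|\xi|$ and has integral less than $1.08$. As $\prod_{p\mid30}(2-2/p)=32/15$, it follows that
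\begin{equation}\label{ell1}
\sum_\alpha|a_\alpha|\le\tfrac{32}{15}|\E|,\qquad\sum_\alpha|a_\alpha||\alpha X|^{1/2}\le1.08\cdot\tfrac{32}{15}|\E|.
\end{equation}
We now expand $\sum_m|E(m)|^2$ as a sum over pairs $\alpha,\alpha'$.

\emph{Diagonal terms.} Let $\theta=4/15$ and $h(t)=1+\theta\log t$. By \eqref{thirty}, $\sum_{d\le t,\,(d,30)=1}1/d\le h(t)$ for $t\ge1$. Write $30\alpha=k/q$ in lowest terms. Then $(q,30)=1$, $q\le N$ and
\[
|a_\alpha|\le\frac X{30q}|c(k)|\,K\Big(\frac{kX}{30q}\Big)h\Big(\frac Nq\Big).
\]
Using $K^2\le K$ and \eqref{fejer}, we obtain
\[
\sum_\alpha|a_\alpha|^2\le\theta X\sum_{q\le N,\ (q,30)=1}\chi(q),\qquad\chi(q)=\min\Big(\frac1q,\frac2X\Big)h\Big(\frac Nq\Big)^2.
\]
Put $h_0=h(2N/X)$. The function $\chi$ decreases and $\chi(1)\le0.002h_0^2$. So by \eqref{thirty} the last sum is at most
\[
\chi(1)+\theta\int_0^N\chi=\chi(1)+\tfrac13(h_0^3+3\theta h_0^2+6\theta^2h_0+6\theta^3-1)\le\tfrac13(h_0+0.3)^3.
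\]
Thus $\sum|a_\alpha|^2\le X(\log(N/X)+5.6)^3/590$. There are at most $1.06\delta(M-1)$ values of $m$, and this gives the first term of the lemma.

\emph{Off-diagonal terms.} Let $H=|\alpha-\alpha'|x\ge n^2/(30N^2)$. If $H\ge M^2/2$, then \eqref{vdc} with $\lambda=2H/M'^3$ gives
\[
\Big|\sum_m\e\Big(\frac Hm\Big)\Big|\le2.71\Big(\frac{M'^2}{M^2}-1\Big)\sqrt{\frac H{2M}}+5.455\sqrt M\le\delta\sqrt n\big(4.07|\alpha X-\alpha'X|^{1/2}+1.68\big).
\]
If $H<M^2/2$, the Kuzmin--Landau inequality bounds the sum by
\[
\frac{2M'^2}{\pi H}\le\frac{20N^2}{X^2}\le\frac{20\sqrt n}X,
\]
which is smaller still. By \eqref{ell1}, these terms total at most
\[
\delta\sqrt n\,(\tfrac{32}{15})^2|\E|^2(4.07\cdot2.16+1.68)<47.7\,\delta\sqrt n\,|\E|^2.
\]
Dividing by $M-1$ gives the second term.
\end{proof}

\begin{proposition}\label{bilinear}
Let $L\ge70$, $y_1=15+0.02L$ and $\kappa(y)=\min(3L/8,\ y/2+0.247L-4.55)$. Then
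\[
\frac12\int_{y_1}^{3L/8}\frac{y-3.6}{L-y}\,T(\{L-y\})\,dy\le1.005\int_{y_1}^{3L/8}\frac{y-3.6}{(L-y)\kappa(y)}\,dy+0.0072.
\]
\end{proposition}
\begin{proof}
The range has length at least $9.85$, so it splits into intervals of a common length $\delta\in[0.004,0.00401]$. Fix one, say $J=[y^*-\delta,y^*]$, and put
\[
\nu_J=\int_J\frac{dy}{L-y}\in\Big[\frac\delta L,\frac{1.6\delta}L\Big],\qquad M=e^{L-y^*-0.00011},\qquad X=\frac nM\ge e^{y^*-3+2\varepsilon L}.
\]
For $y\in J$ let $p=p(y)$ be the prime with $L-y\in I_p$. As $L-y\ge43.75$, Lemma \ref{mertens} shows that $M\le p\le M'$. Hence $\A_p\le\B^p$ pointwise, and $T(\{L-y\})\le e^{0.00423}S(\B^p,z)/X$.

Take $\E,\E_0$ from Lemma \ref{weights} with $\kappa=\kappa(y^*)$. Our choice of parameters gives
\begin{equation}\label{room}
X^{1/2}n^{1/4}\ge e^{\kappa'+0.003L+2.3}.
\end{equation}
Also $X\le\sqrt n$. So Lemma \ref{meansq} applies with $N=\max(X,e^{\kappa'-2.1})$, and $\log(N/X)\le0.237L-11.15$. Since $\int_{I_p}du/u\le1/(p-1)$, Cauchy's inequality yields
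\[
\frac1X\int_J\frac{|E(p(y))|}{L-y}\,dy\le\frac{\sqrt{\nu_J}}X\Big(\sum_m\frac{E(m)^2}{m-1}\Big)^{1/2}\le\delta C X^{-1/2}+\nu_JA|\E|,
\]
where
\[
C=0.05365L^{-1/2}(0.237L-5.55)^{3/2},\qquad A=\sqrt{48L}\,X^{-1/2}n^{-1/4}.
\]
By \eqref{room}, $Ae^{\kappa'}\le0.695\sqrt L\,e^{-0.003L}<5.6$. The negative term in Lemma \ref{weights} therefore absorbs $A|\E_0|$, and
\[
\int_J\frac{S(\B^{p(y)},z)}X\,\frac{dy}{L-y}\le\nu_J\Big(\frac2\kappa+5.01\cdot10^{-6}\sqrt L\,e^{-0.003L}\Big)+\delta Ce^{-(y^*-3)/2}.
\]
On $J$ the weight $y-3.6$ varies by a factor of at most $1.0004$, and $1.0004e^{0.00423}<1.005$. Also $\kappa\ge\kappa(y)$. Summing over $J$, we obtain the main term of the proposition and two errors.

Since $\int_0^{3L/8}y(L-y)^{-1}dy<0.0951L$, the first error is at most
\[
2.4\cdot10^{-7}L^{3/2}e^{-0.003L}\le0.0006,
\]
the maximum being at $L=500$. The second is at most
\[
\frac{1.005}2\,C\int_{y_1}^\infty(y-3.6)e^{-(y-3)/2}dy=1.005\,C\,(13.4+0.02L)e^{-6-0.01L}.
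\]
This is a log-concave function of $L$. Its maximum lies between $146$ and $147$, and is less than $0.0066$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{final}

By Section \ref{small}, it is enough to show that
\[
\mathcal M:=\frac{r_2\log n}{2n}>0.004\qquad(n\ge7\cdot10^{13}).
\]
We insert \eqref{TT} into Lemma \ref{transfer}. The error in \eqref{TT} costs $\mathcal M$ at most $\frac12\cdot8L\cdot3\cdot10^{-8}e^{-2\varepsilon L}<0.0005$. So Lemma \ref{mainterm} gives
\begin{equation}\label{M0}
\mathcal M\ge\mathcal M_0:=\frac{3.6-v}L\log7-D\Big(\eta,\frac18\Big)-0.024-1.6e^{-L/8}.
\end{equation}

\noindent\textbf{Case 1: $34.8\le L\le70$.}
The function $(3.6-v)\log7-1.6Le^{-L/8}-0.063L$ is concave on this range, and exceeds $0.19$ and $0.03$ at its two ends. Also $D(\eta,\frac18)\le D(\frac{3.6}{70},\frac18)<0.031$. Hence $\mathcal M>0.063-0.031-0.024=0.008$.

\medskip
\noindent\textbf{Case 2: $L\ge70$.}
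Put $\tau=1/L$, so that $\eta=3.6\tau$, and set
\[
t_1=0.02+15\tau,\qquad k(t)=\min\big(\tfrac38,\ \tfrac t2+0.247-4.55\tau\big).
\]
For $\bu=\{L-y\}$ with $y_1\le y\le3L/8$ we have $W(\bu)=y-3.6$ and $T_0(\bu)=2/y$. For these sets we use Proposition \ref{bilinear} in place of \eqref{TT}. This improves \eqref{M0} to
\begin{equation}\label{M1}
\mathcal M\ge\mathcal M_0+\int_{t_1}^{3/8}\frac{t-\eta}{t(1-t)}\,dt-1.005Z-0.0072,\qquad Z=\int_{t_1}^{3/8}\frac{(t-\eta)\,dt}{(1-t)k(t)}.
\end{equation}

We first bound $Z$. With $t_2=0.256+9.1\tau$ we have $1/k(t)=\frac83+\frac43(t_2-t)_+/k(t)$. On $[t_1,t_2]$ the function $(1-t)k(t)$ is concave, with end values
\[
(0.98-15\tau)(0.257+2.95\tau)\qquad\text{and}\qquad\tfrac38(0.744-9.1\tau).
\]
Both exceed $0.229$ for $0\le\tau\le1/70$. Moreover
\[
\int_{t_1}^{t_2}(t-\eta)(t_2-t)\,dt=\tfrac16(0.236-5.9\tau)^2(0.296+28.3\tau)\le0.00313.
\]
Therefore $Z\le\frac83R+0.0183$, where
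\[
R=\int_{t_1}^{3/8}\frac{t-\eta}{1-t}\,dt=(1-\eta)\log\frac{8(1-t_1)}5-\frac38+t_1\le0.0949.
\]
In particular $0.005Z<0.0014$.

Next,
\[
\int_{t_1}^{3/8}\frac{t-\eta}{t(1-t)}\,dt-D\Big(\eta,\frac18\Big)=\log1.4-\eta\log4.2-D(\eta,t_1).
\]
For $L\ge70$ we have $1.6e^{-L/8}<0.0003$ and $3.6-v\ge2.309-4\varepsilon L$. The latter gives
\[
\frac{3.6-v}L\log7-\eta\log4.2\ge-0.68\tau-0.0004.
\]
Substituting these bounds into \eqref{M1},
\begin{equation}\label{M2}
\mathcal M\ge0.2848-G(\tau),\qquad G(\tau)=D(\eta,t_1)+\tfrac83R+0.68\tau.
\end{equation}

It remains to bound $G$ on $[0,1/70]$. The function $D$ is a relative entropy, so it is jointly convex in its two arguments. Since $1-t_1\ge0.7657$,
\[
G''(\tau)\ge\frac83\left(\frac{108}{1-t_1}-\frac{225}{(1-t_1)^2}\right)>-650.
\]
Direct evaluation gives the following values, the first two rows being rounded to five decimals.
\[
\begin{array}{c|cccc}
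\tau&0&1/210&2/210&3/210\\\hline
D(\eta,t_1)&0.02020&0.04855&0.08455&0.12515\\
R&0.09480&0.08414&0.07008&0.05190\\
G(\tau)<&0.2731&0.2762&0.2780&0.2733
\end{array}
\]
Between consecutive points, $G$ exceeds its chord by at most $650/(8\cdot210^2)<0.0019$. Thus $G<0.28$ throughout, and \eqref{M2} gives $\mathcal M>0.004$. This proves Theorem \ref{main}.\qed

\begin{thebibliography}{99}
\bibitem{Campbell} P. J. Campbell, \emph{On the existence of integers with at most 3 prime factors between every pair of consecutive squares}, arXiv:2603.10356 (2026).
\bibitem{Chen} J.-R. Chen, \emph{On the distribution of almost primes in an interval}, Sci. Sinica \textbf{18} (1975), 611--627.
\bibitem{DJ} A. W. Dudek and D. R. Johnston, \emph{Almost primes between all squares}, J. Number Theory \textbf{278} (2026), 726--745.
\bibitem{Dusart} P. Dusart, \emph{Explicit estimates of some functions over primes}, Ramanujan J. \textbf{45} (2018), 227--251.
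\bibitem{Greaves} G. Greaves, \emph{A weighted sieve of Brun's type}, Acta Arith. \textbf{40} (1982), 297--332.
\bibitem{HR} H. Halberstam and H.-E. Richert, \emph{A weighted sieve of Greaves' type I}, Banach Center Publ. \textbf{17} (1985), 155--182.
\bibitem{Iwaniec} H. Iwaniec, \emph{Rosser's sieve}, Acta Arith. \textbf{36} (1980), 171--202.
\bibitem{IL} H. Iwaniec and M. Laborde, \emph{$P_2$ in short intervals}, Ann. Inst. Fourier \textbf{31} (1981), 37--56.
\bibitem{JSTW} D. R. Johnston, J. P. Sorenson, S. N. Thomas and J. E. Webster, \emph{Primes and almost primes between cubes}, arXiv:2601.15564 (2026).
\bibitem{Landau} E. Landau, \emph{\"Uber eine trigonometrische Summe}, Nachr. Ges. Wiss. G\"ottingen (1928), 21--24.
\bibitem{RS} J. B. Rosser and L. Schoenfeld, \emph{Approximate formulas for some functions of prime numbers}, Illinois J. Math. \textbf{6} (1962), 64--94.
\bibitem{SW} J. Sorenson and J. Webster, \emph{An algorithm and computation to verify Legendre's conjecture up to $7\cdot10^{13}$}, Res. Number Theory \textbf{11} (2025), article 4.
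\bibitem{Wu} J. Wu, \emph{Almost primes in short intervals}, Sci. China Math. \textbf{53} (2010), 2511--2524.
\end{thebibliography}
\end{document}
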